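# STABLE MARKED POINT PROCESSES: ARBITRARY FIELDS AND EXACT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Heavy-tailed data with irregular locations can be modeled by observing a stationary $\alpha$-stable random field at the points of an independent point process. McElroy and Politis [*Ann. Statist.* **35** (2007) 393–419] found the joint limit of the sample mean and sample variance for Poisson points and a moving average with a bounded, integrable filter. We allow general stationary stable fields and ergodic designs. If $\alpha<1$, or if $\alpha=1$ and the field is symmetric, the two statistics always converge jointly. If $1<\alpha<2$, the same holds under a moment inequality on the design, once the sample mean is centered at the regional average. For moving averages with an arbitrary filter, we give necessary and sufficient conditions for tightness, for convergence and for the McElroy–Politis limit. The additional limit laws that appear involve singular integrals.

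**1. Introduction.** Spatial measurements are often taken at scattered sites, which may be regarded as a point process $N$ independent of the measured field $X$. Karr [10] proved a central limit theorem for the sample mean when $N$ is Poisson and $X$ has finite variance. Finite-variance results for other random designs include those of Berger [4] and Ould Haye and Philippe [13].

The work closest to ours is Theorem 2 of McElroy and Politis [12]. There $N$ is Poisson and $X$ is a stable moving average whose filter $\psi$ is bounded, almost everywhere continuous and in $L^{\min(\alpha,1)}$. The sample mean and sample variance then have a joint limit, expressed through $\int\psi\,dN$ and $\int\psi^2\,dN$. However, the field exists for every $\psi\in L^\alpha$, and many stable fields are not moving averages. This paper asks when a limit exists and what it can be.

More is known for data on a lattice. Stable limits for linear processes go back to Astrauskas [1] and Davis and Resnick [5]. Balan, Jakubowski and Louhichi [2] give necessary and sufficient conditions when the coefficients are summable. Dombry [6] treats filtered noise in several dimensions, and Kasahara, Maejima and Vervaat [11] study a logarithmic limit that reappears in Example 3. We know of no earlier characterization for randomly sampled stable fields.

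Section 2 describes the fields and their integrals over large regions. Section 3 contains the main results. Theorem 2 treats arbitrary ergodic designs and settles the strictly stable case $\alpha\le1$ with no further hypothesis. Theorem 3 treats arbitrary fields with $\alpha>1$. Theorem 4 determines exactly which filters give tightness, which give convergence, and which give the limit of [12]. Section 4 has applications and examples, and the proofs are collected in Appendix A. The use of Gaussian marks to linearize the sum of squares is taken from [12]. We do not revisit the Gaussian case $\alpha=2$.

**2. Continuous parameter processes.** Throughout, $0<\alpha<2$, $|A|$ is Lebesgue measure and $\|\cdot\|$ is the $L^\alpha$ norm. A *region* is a Borel set $K\subset\mathbb R^d$ with $0<|K|<\infty$. A *box* is a region that is a product of intervals. The linear span of the indicators of regions is denoted by $\mathcal G$.

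Let $M$ be an $\alpha$-stable random measure on a $\sigma$-finite space $(\mathcal S,\nu)$ with constant skewness $\beta$, so that

$$
(1)\qquad \mathbb E e^{i\int\phi\,dM}=e^{-\int\rho(\phi)\,d\nu},\qquad \rho(u)=|u|^\alpha\{1-i\beta\operatorname{sign}(u)\tan(\pi\alpha/2)\}.
$$

When $\alpha=1$ we take $\beta=0$ and $\rho(u)=|u|$, except in Theorem 2(d). We consider a measurable version of a stationary field

$$
(2)\qquad X(t)=\int_{\mathcal S}f_t(s)\,M(ds),\qquad t\in\mathbb R^d,
$$

with $f$ jointly measurable. Every measurable stationary field that is symmetric stable, or strictly stable with $\alpha\ne1$, has such a representation ([17], Chapters 11 and 13). A *mixed moving average* is a field

$$
(3)\qquad X(t)=\int_{V\times\mathbb R^d}\psi(v,t-x)\,M(dv,dx),\qquad \psi\in L^\alpha(m\otimes dx),
$$

with control measure $m\otimes dx$. It is a *moving average* if $V$ is a single point of unit mass. Up to a reflection, this is the model of [12]. Below, $\iint$ means integration with respect to $m(dv)\,dy$.

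LEMMA 1. *Let $\mathcal S_1=\{s:\int|f_t(s)|^\alpha dt=\infty\}$. Write $X=X^C+X^D$, where the two terms are the integrals (2) over $\mathcal S_1$ and its complement. They are independent and stationary, and $X^D$ has the law of a mixed moving average.*

For symmetric fields this is the decomposition of Rosiński [14] and Roy [15]. To cover skewed fields, we include a short proof based on the time-change formula (compare [3, 7]). From now on, $\psi$ is the filter of $X^D$.

For $\alpha>1$ and $g\in\mathcal G$, put

$$
(4)\qquad I_n(g)=n^{-d/\alpha}\int g(t/n)X(t)\,dt,\qquad T_ng(v,y)=\int g(y+u/n)\psi(v,u)\,du.
$$

The first is a Bochner integral in $L^1(\mathbb P)$, so it commutes with the stochastic integral. Write $\mathbb Ee^{iI_n(g)}=e^{-\Lambda_n(g)}$ as in (1). If $X^C=0$, then $\Lambda_n(g)=\iint\rho(T_ng)$.

For a moving average we shall need two conditions on the filter:

$$
(\mathrm R)\qquad \|T_11_A\|\le C|A|^{1/\alpha}\quad\text{for some } C \text{ and all regions }A;
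$$

$$
(\mathrm L)\qquad \lim_{n\to\infty}n^{-d}\int_{nB}\int_{nA}\psi(t-x)\,dt\,dx\quad\text{exists for all boxes }A,B.
$$

Condition (R) says that convolution with $\psi$ is of restricted type $(\alpha,\alpha)$. We write $T_n\to T$ if $T_ng\to Tg$ in $L^\alpha_{\rm loc}$ for every $g\in\mathcal G$.

THEOREM 1. *Let $X$ be a moving average and $1<\alpha<2$.*

(a) *The sequence $I_n(1_K)$ is tight for every region $K$ if and only if* (R) *holds. If* (R) *fails, tightness fails for a region with null boundary.*

(b) *Under* (R), *the sequence $T_n$ lies in a compact metrizable space, and its set $\mathcal T$ of limit points is connected.*

(c) *Under* (R), *$T_n$ converges if and only if* (L) *holds.*

REMARK 1. A limit $T$ in (c) commutes with translations and, by (16) below, with dilations. Since $\int_BT1_A=\int_{-A}T1_{-B}$, it is of restricted weak type at both $\alpha$ and $\alpha/(\alpha-1)$. By interpolation [9] it is bounded on $L^2$. Thus $T$ is a Fourier multiplier that is homogeneous of degree zero. For $d=1$ it is a combination of the identity and the Hilbert transform.

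Every real multiplier of this kind that satisfies (R) occurs. Indeed, if $\psi(u)=T1_B(-u)$ with $B$ the unit cube, then $T_ng(y)=\int_BTg(y-t/n)\,dt$.

**3. Marked point processes.** A *design* is a stationary ergodic point process $N$ on $\mathbb R^d$, independent of $X$, with intensity $0<r<\infty$. For $g,h\in\mathcal G$ with $h\ge0$, let

$$
(5)\qquad S_n(g)=n^{-d/\alpha}\int g(t/n)X(t)\,N(dt),\qquad Q_n(h)=n^{-2d/\alpha}\int h(t/n)X^2(t)\,N(dt).
$$

The choice $g=h=1_K$ gives the sum and the sum of squares of the data in $nK$. We say that $(S_n,Q_n)$ *converges with exponent* $L$ if

$$\mathbb E\exp\{iS_n(g)-Q_n(h)\}\to e^{-L(g,h)}$$

for all such $g,h$. The exponents below are continuous at the origin on finite-dimensional families, so this amounts to convergence of the finite-dimensional distributions.

Put $\eta_v=\int\psi^2(v,u)N(du)$, and $\chi_v=\int\psi(v,u)N(du)$ when this converges absolutely. Let $G$ be standard normal and independent of $N$. For a family $\zeta=(\zeta_v)$ of functionals of $N$, define

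$$
(6)\qquad L_\zeta(g,h)=\iint\mathbb E\rho\big(g(y)\zeta_v+\sqrt{2h(y)\eta_v}\,G\big).
$$

THEOREM 2. *Let $X$ be any field (2) and $N$ any design.*

(a) *$Q_n$ converges with exponent $L_0(0,h)$.*

(b) *If $\alpha<1$, or if $\alpha=1$ and $X^C=0$, then $(S_n,Q_n)$ converges with exponent $L_\chi$. For any field with $\alpha=1$, there is a constant $\kappa\ge0$ such that the exponent is $L_\chi(g,h)+\kappa\int|g|$ whenever $g$ has constant sign.*

(c) *If $\alpha>1$, $X^C=0$ and*

$$
(7)\qquad \int_V\mathbb E\Big(\int|\psi(v,u)|\,N(du)\Big)^\alpha m(dv)<\infty,
$$

*then $(S_n,Q_n)$ converges with exponent $L_\chi$. For a moving average with $\psi\ge0$, condition (7) is necessary even for tightness of $S_n(1_K)$.*

(d) *Let $X$ be a moving average with $\alpha=1$ and $\beta\ne0$, so that $\rho(u)=|u|+(2i\beta/\pi)u\log|u|$ and $\int|\psi|(1+|\log|\psi||)<\infty$. Suppose that $\bar\chi=\int|\psi|\,dN$ satisfies $\mathbb E\bar\chi\log^+\bar\chi<\infty$, which is automatic for Poisson designs. Then $(S_n-b_n,Q_n)$ converges with exponent $L_\chi$, where*

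$$b_n(g)=\frac{2\beta}{\pi}\Big(\int\psi\Big)\frac{\log n^d}{n^d}\int g(t/n)\,N(dt).$$

REMARK 2. Since $N(nK)/n^d\to r|K|$ in probability, one may normalize by the sample size instead. Theorem 2 then contains the non-Gaussian part of Theorem 2 of [12], without boundedness or continuity of $\psi$. Two details correct the formulas printed there. One is the factor $\tan(\pi\alpha/2)$. The other is the centering in (d), without which the sums diverge when $\beta\int\psi\ne0$.

For $\alpha>1$, nonintegrable filters and the component $X^C$ can contribute to the sum. To separate their effect from that of the sampling, write $\tilde N(dt)=N(dt)-r\,dt$ and $D_n=S_n-rI_n$.

DEFINITION 1. For $1<p\le2$, a design is *$p$-regular* if

$$
(8)\qquad \mathbb E\Big|\int\phi\,d\tilde N\Big|^p\le C\int|\phi|^p\qquad\text{for all }\phi\in L^1\cap L^p.
$$

Inequality (8) always holds for $p=1$. By the Riesz–Thorin theorem, a $p$-regular design is therefore $q$-regular for $1<q\le p$. A design is $2$-regular when its spectral density is bounded. This includes Poisson processes, Cox processes with integrable covariance and Poisson cluster processes with square-integrable cluster size. For an $\alpha$-regular design, $\xi_v=\int\psi(v,u)\tilde N(du)$ is defined by continuity in $L^\alpha$.

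THEOREM 3. *Let $1<\alpha<2$. In* (a) *and* (b), *let $X$ be any field (2) and let $N$ be $p$-regular for some $p>\alpha$. If $X^C=0$, then $p=\alpha$ suffices.*

(a) *$(D_n,Q_n)$ converges with exponent $L_\xi$. In particular, $S_n(g)$ is tight if and only if $I_n(g)$ is.*

(b) *Let $k_n\in\mathcal G$ be such that $I_n(k_n)$ is tight. Suppose that $N$ is weakly mixing, or that $T_nk_n$ converges in measure on sets of finite measure. Then*

$$
(9)\qquad
\begin{aligned}
&\mathbb E\exp\{iI_n(k_n)+iD_n(g)-Q_n(h)\}\\
&\quad=\exp\Big\{-\Lambda_n(k_n)-\iint\mathbb E\big[\rho(T_nk_n+g\xi+\sqrt{2h\eta}\,G)-\rho(T_nk_n)\big]\Big\}+o(1).
\end{aligned}
$$

*The same statement holds along subsequences.*

(c) *Conversely, if $D_n(1_K)$ is tight for one region $K$ and every moving average, then $N$ is $\alpha$-regular.*

For a weakly mixing design, taking $k_n=rg$ reduces the convergence of $(S_n,Q_n)$ to that of a deterministic sequence. For moving averages the answer can be made explicit. Given an operator $T$, put

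$$
(10)\qquad \Delta_T(g,h)=\int\mathbb E\big[\rho(rTg+g\xi+\sqrt{2h\eta}\,G)-\rho(rTg)\big]\,dy.
$$

THEOREM 4. *Let $1<\alpha<2$, let $X$ be a moving average with any nonzero $\psi\in L^\alpha$, and let $N$ be $\alpha$-regular.*

(a) *$S_n(1_K)$ is tight for every region $K$ if and only if* (R) *holds.*

(b) *The finite-dimensional distributions of $(S_n,Q_n)$ converge if and only if those of $I_n$ converge and* (L) *holds. In that case $T_n\to T$ and $\Lambda_n\to\Lambda$ for some $T$ and $\Lambda$, and the exponent is $\Lambda(rg)+\Delta_T(g,h)$.*

(c) *The following are equivalent.*

(i) *For some real $\Phi$ and every region $K$, the pair $(S_n(1_K),Q_n(1_K))$ has limiting Fourier–Laplace transform*

$$
(11)\qquad \exp\big\{-|K|\,\mathbb E\rho\big(\theta(r\Phi+\xi)+\sqrt{2\gamma\eta}\,G\big)\big\},\qquad\theta\in\mathbb R,\ \gamma\ge0.
$$

(ii) *Condition* (R) *holds, and $\|T_n1_B-\Phi1_B\|\to0$ for some real $\Phi$, where $B=[0,1]^d$.*

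*Under* (ii), *$(S_n,Q_n)$ converges with exponent $L_{r\Phi+\xi}$.*

REMARK 3. If $\psi\in L^1$, then (ii) holds with $\Phi=\int\psi$, and $r\Phi+\xi=\chi$. Thus (11) is the limit law of [12], and (ii) is its exact range of validity. Parts (a) and (c) are unchanged if only regions with null boundary are admitted, as in [12].

Part (b) concerns several regions jointly. We have not determined whether (L) already follows from convergence, to an unspecified limit, for each region separately.

**4. Applications and examples.** Suppose that $Z=X+\mu$ is observed at the design points in $nK$. Let $\hat\mu_n$ and $\hat\sigma_n$ be the sample mean and sample standard deviation, and let $\bar Z_n=|nK|^{-1}\int_{nK}Z(t)\,dt$ be the regional average.

COROLLARY 1. *Let $1<\alpha<2$ and $X^D\ne0$, and let $N$ be $p$-regular for some $p>\alpha$. Then*

$$N(nK)^{1/2}\,\frac{\hat\mu_n-\bar Z_n}{\hat\sigma_n}\ \stackrel{\mathcal L}{\Longrightarrow}\ \frac{D}{\sqrt Q},$$

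*where $(D,Q)$ is the limit of $(D_n(1_K),Q_n(1_K))$. With $\mu$ in place of $\bar Z_n$, the statistic is tight if and only if $I_n(1_K)$ is.*

The studentized error for the regional average therefore has a limit however long the memory of the field may be. The next result shows that exact stability of the noise is not essential to Theorem 4.

COROLLARY 2. *Theorem 4 remains true if $M$ is replaced by a homogeneous Lévy basis, for which (1) holds with a function $\Psi$ in place of $\rho$, provided that $|\Psi(u)|\le C|u|^\alpha$ for all $u$ and $\Psi(u)/\rho(u)\to1$ as $u\to0$. The limits are still those defined by $\rho$.*

In the examples, $1<\alpha<2$ and $N$ is Poisson. None of the filters is integrable. The facts used about singular integrals can be found in [9].

EXAMPLE 1. Let $\psi(u)=\prod_{j\le d}\sin(u_j)/(\pi u_j)$, the ideal low-pass filter for a cube. By the theorem of M. Riesz, the $T_n$ are uniformly bounded on $L^\alpha$ and converge strongly to the identity. Hence (11) holds with $\Phi=1$, although $\int|\psi|\,dN=\infty$ almost surely.

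EXAMPLE 2. Let $d\ge2$ and $\alpha>2d/(d+1)$, and let the Fourier transform of $\psi$ be the indicator of the unit ball. Then $\psi\in L^\alpha$. Condition (R) would, by interpolation, make this multiplier bounded on $L^p$ for $\alpha<p<2$. Fefferman [8] proved that it is unbounded for every $p\ne2$. So, in contrast to Example 1, $S_n(1_K)$ fails to be tight for some region $K$.

EXAMPLE 3. Let $d=1$ and $\psi(u)=u/(1+u^2)$. Then $T_n$ converges strongly in $L^\alpha$ to a multiple $T$ of the Hilbert transform, and $T1_{[0,1]}(y)=\log|1-y|-\log|y|$. Convergence holds at the usual rate, but (11) fails. The limit couples the log-fractional stable motion of [11] with the sampling error.

EXAMPLE 4. Let $d=1$ and $\psi(u)=|u|^{-1}\cos(\log|u|)1_{\{|u|>1\}}$. This is a Calderón–Zygmund kernel, so (R) holds. For $A=[2,3]$ and $B=[0,1]$, the sequence in (L) is $\operatorname{Re}(cn^i)$ with $c\ne0$. Thus $(S_n,Q_n)$ is tight, but its finite-dimensional distributions do not converge.

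EXAMPLE 5. Let $\psi(u)=\min(1,|u|^{-b})$ with $d/\alpha<b<d$. Then $n^{b-d}T_ng$ converges in $L^\alpha$ to $Fg=g*|\cdot|^{-b}$. By Theorem 3 with $k_n=rn^{b-d}g$, the pair $(n^{b-d}S_n,Q_n)$ converges with exponent $\int\mathbb E\rho(rFg+\sqrt{2h\eta}\,G)\,dy$.

## APPENDIX A

The letter $C$ denotes constants that do not depend on $n$. On any measure space, the mean value theorem and Hölder's inequality give, for $\alpha>1$,

$$
(12)\qquad \int|\rho(a+b)-\rho(a)|\le C\big(\|a\|^{\alpha-1}\|b\|+\|b\|^\alpha\big).
$$

For $\alpha\le1$, the same holds with only the last term. Since $\operatorname{Re}\rho\ge0$, convergence in probability of the conditional exponents below implies convergence of the transforms.

PROOF OF LEMMA 1. Let $H\ge0$ be measurable on $\mathbb R^{\mathbb N}$ and positively homogeneous of degree $\alpha$. Put $\bar H(z)=\frac{1+\beta}2H(z)+\frac{1-\beta}2H(-z)$. Up to a constant, $\int\bar H(f_{t_1},f_{t_2},\dots)\,d\nu$ is the mass of $\{H>1\}$ under the Lévy measure of $(X(t_j))_j$. Stationarity therefore gives

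$$
(13)\qquad \int\bar H(f_{\cdot+x})\,d\nu=\int\bar H(f_\cdot)\,d\nu .
$$

Here $H$ may also depend on countably many integrals $\int_A|f_t|^\alpha dt$. Indeed, take an i.i.d. uniform sequence $(u_j)$ in $A$. By the strong law and Fubini's theorem, for almost every such sequence this integral and its shift by $x$ are $\nu$-a.e. the limits of the averages of $|A||f_{u_j}|^\alpha$ and $|A||f_{u_j+x}|^\alpha$.

The function $\rho$ is a linear combination of functions of the form $\bar H$. So (13) applies to $\rho(\sum\theta_jf_{t_j})$ times any bounded even factor that is homogeneous of degree zero, and by monotone convergence to nonnegative factors when the integrals are finite. The factor $1_{\mathcal S_1}$ gives the stationarity of both parts. Their independence is clear.

Let $w=\int|f_t|^\alpha dt$ and $V=\{0<w<\infty\}$. By (13), $\int_{\{w=0\}}|f_t|^\alpha d\nu$ is constant in $t$. Its integral over $t$ is zero, so $\{w=0\}$ contributes nothing. Inserting $1=\int|f_x|^\alpha w^{-1}dx$ and using (13), we get

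$$\int_V\rho\Big(\sum\theta_jf_{t_j}\Big)d\nu=\int\int_V\rho\Big(\sum\theta_jf_{t_j-x}\Big)\frac{|f_0|^\alpha}{w}\,d\nu\,dx .$$

This is (3), with $\psi(v,u)=f_u(v)$ and $dm=|f_0|^\alpha w^{-1}d\nu$. □

We record one more consequence of (13). For a region $A$ and $\epsilon>0$, put $R_n^\alpha=\int_{nA}|f_t|^\alpha dt$. Then

$$
(14)\qquad n^{-d}\int_{\mathcal S_1}\int_{nA}|f_t|^\alpha1_{\{|f_t|>\epsilon R_n\}}\,dt\,d\nu\to0 .
$$

To see this, shift by $t=ny$. The left-hand side becomes

$$\int_{\mathcal S_1}|f_0|^\alpha\,\Big|\Big\{y\in A:\int1_A(y+u/n)|f_u|^\alpha du<\epsilon^{-\alpha}|f_0|^\alpha\Big\}\Big|\,d\nu .$$

For almost every $s$ and each $R$, the part of the inner integral over $|u|\le R$ converges in $L^1(A,dy)$ to $\int_{|u|\le R}|f_u|^\alpha du$. On $\mathcal S_1$ this limit is arbitrarily large for large $R$. Dominated convergence gives (14).

PROOF OF THEOREM 1. Define $T_a$ by (4) for all real $a>0$. A change of variable and Minkowski's inequality give

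$$
(15)\qquad T_{ab}g(y)=T_a[g(\cdot/b)](by),\qquad \|T_a1_A\|\le a^{d-d/\alpha}|A|\,\|\psi\| .
$$

In particular, $\|T_a1_A\|=a^{-d/\alpha}\|T_11_{aA}\|$. So (R) holds for all $T_a$ with the same constant if it holds for $T_1$.

(a) The scale of $I_n(1_K)$ is $\|T_n1_K\|$, so (R) is sufficient. Suppose that (R) fails. By (15), the ratio $\|T_11_A\|/|A|^{1/\alpha}$ is unbounded over finite unions of boxes with $|A|\ge1$. Given $\delta\le1$, each such $A$ can be divided by an integer so that its measure lies in $[2^{-d}\delta,\delta]$. Hence there are integers $n$ and finite unions of boxes $B$ with $|B|\le\delta$ and $\|T_n1_B\|$ as large as we wish.

We may assume that $\sup_n\|T_n1_B\|<\infty$ for each such $B$, since otherwise we are done. Choose $(n_j,B_j)$ inductively so that $|B_j|\le2^{-j}$ and

$$\|T_{n_i}1_{B_j}\|\le2^{-j}\quad(i<j),\qquad \|T_{n_j}1_{B_j}\|\ge j+\sum_{i<j}\sup_n\|T_n1_{B_i}\| .$$

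The first requirement can be met by (15). Translate the $B_j$ so that they are disjoint and tend to infinity. Their union $K$ has null boundary, and $\|T_{n_j}1_K\|\ge j-1$.

(b) Consider the linear maps $T:\mathcal G\to L^\alpha$ that commute with translations and satisfy (R) with a given constant. They obey $\|T1_A-T1_{A'}\|\le2C|A\triangle A'|^{1/\alpha}$. Convergence is therefore determined by countably many $g$, so the space is metrizable. Taking $A'=A-z$, the Kolmogorov–Riesz theorem and Fatou's lemma show that it is compact.

The same bound and (15) show that

$$
(16)\qquad T_{a_n}\to T,\ \ b_n\to b>0\quad\Longrightarrow\quad T_{a_nb_n}g\to T[g(\cdot/b)](b\,\cdot)\ \text{ in }L^\alpha_{\rm loc}.
$$

With $b=1$, this implies that the distance between $T_n$ and $T_{n+1}$ tends to zero. In a compact metric space, the limit points of such a sequence form a connected set.

(c) The sequence in (L) is $\int_BT_n1_A$, and the numbers $\int_BT1_A$ determine $T$. □

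We now prepare for the proofs of Theorems 2 and 3. Attach independent standard normal marks $G_t$ to the points of $N$. Let $\omega$ be the marked design, and let $\tau_x$ be the shift that takes $x$ to the origin. Given $N$, functionals of disjoint windows are independent, so their covariance equals that of their conditional expectations. Hence $\omega$ inherits ergodicity and weak mixing from $N$. The mean ergodic theorem gives, for $c\in L^1(\mathbb R^d)$ and $Y\in L^1(\mathbb P)$,

$$
(17)\qquad \int c(y)\,Y\circ\tau_{ny}\,dy\to\mathbb EY\int c\qquad\text{in }L^1(\mathbb P).
$$

Let $W=N$ in Theorem 2 and $W=\tilde N$ in Theorem 3. Define

$$H_n(v,y)=\int g(y+u/n)\psi(v,u)\,W(du)+\int\sqrt{2h(y+u/n)}\,\psi(v,u)G_u\,N(du).$$

Define $H$ in the same way, with $y$ in place of $y+u/n$. Given $N$, the variable $H$ has the law of $g\int\psi\,dW+\sqrt{2h\eta}\,G$.

For any function $F(v,y,\omega)$, write $F^{(n)}(v,y,\omega)=F(v,y,\tau_{ny}\omega)$. This operation preserves the distribution of $F$ under $m\otimes dy\otimes\mathbb P$. On $\mathcal S_1$, put

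$$a_n=n^{-d/\alpha}\int k(t/n)f_t\,dt,\qquad e_n=n^{-d/\alpha}\Big[\int g(t/n)f_t\,W(dt)+\int\sqrt{2h(t/n)}\,f_tG_t\,N(dt)\Big].$$

Now use $e^{-x^2}=\mathbb Ee^{i\sqrt2xG}$ at each design point, condition on $\omega$, and substitute $x=ny$ in (3). This yields

$$
(18)\qquad
\begin{aligned}
&\mathbb E\exp\Big\{iI_n(k)+in^{-d/\alpha}\int g(t/n)X(t)W(dt)-Q_n(h)\Big\}\\
&\quad=\mathbb E\exp\Big\{-\iint\rho\big(T_nk+H_n^{(n)}\big)-\int_{\mathcal S_1}\rho(a_n+e_n)\,d\nu\Big\},
\end{aligned}
$$

where $k=0$ if $\alpha\le1$.

LEMMA 2. *In the settings of Theorem* 2(a)–(c) *and Theorem* 3(a)–(b), *with $g=0$ in Theorem* 2(a), *we have $H_n\to H$ in $L^\alpha(m\otimes dy\otimes\mathbb P)$. Also, $\mathbb E\int_{\mathcal S_1}|e_n|^\alpha d\nu\to0$, except that for $\alpha=1$ this is claimed only for the second term of $e_n$.*

PROOF. We use the bound

$$
(19)\qquad \mathbb E|J\phi|^\alpha\le C\min(\|\phi\|_\alpha,\|\phi\|_p)^\alpha
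$$

in three cases:

- $J\phi=\int\phi(u)G_uN(du)$, with $p=2$. Here $\mathbb E|J\phi|^\alpha=C\,\mathbb E(\int\phi^2dN)^{\alpha/2}$, and we apply subadditivity or Jensen's inequality.
- $J\phi=\int\phi\,dN$, with $\alpha\le1$ and $p=1$, for the same two reasons.
- $J\phi=\int\phi\,d\tilde N$, for a $p$-regular design with $p\ge\alpha$.

By (19), $H\in L^\alpha$, and the $\alpha$th power of the norm of the first term of $H_n-H$ is at most

$$C\int_V\int|\psi(v,u)|^\alpha\,\|g(\cdot+u/n)-g\|^\alpha\,du\,dm .$$

This tends to zero by dominated convergence. The Gaussian term is handled in the same way, with $\sqrt h$ in place of $g$. In Theorem 2(c), we use instead (7) and Minkowski's inequality in $y$. They bound the first term by

$$\int_V\mathbb E\Big(\int\|g(\cdot+u/n)-g\|\,|\psi(v,u)|\,N(du)\Big)^\alpha dm\to0 .$$

Each relevant term of $e_n$ equals $n^{-d/\alpha}J\phi$, where $p>\alpha$ and $|\phi(t)|\le C1_{nA}(t)|f_t|$ for some region $A$. Split $\phi$ according to whether $|f_t|>\epsilon R_n$. Apply the $L^\alpha$ bound in (19) to the large part and the $L^p$ bound to the small part:

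$$\mathbb E|J\phi|^\alpha\le C\int_{nA}|f_t|^\alpha1_{\{|f_t|>\epsilon R_n\}}dt+C\epsilon^{(p-\alpha)\alpha/p}R_n^\alpha .$$

Since $\int R_n^\alpha d\nu=n^d|A|\,\|f_0\|^\alpha$, the claim follows from (14) on letting $\epsilon\to0$. □

LEMMA 3. *Let $N$ be any design, $W\in\{N,\tilde N\}$ and $\alpha>1$. Let $X$ be a moving average with $\psi\in L^1\cap L^\alpha$, and let $\sigma_n$ be the scale of $n^{-d/\alpha}\int_{nK}X\,dW$ given $N$. Then $\mathbb P(\sigma_n^\alpha>b)\to1$ for every $b<|K|\,\mathbb E|\int\psi\,dW|^\alpha$.*

PROOF. Take $g=1_K$ and $h=0$, so that $\sigma_n^\alpha=\int|H_n^{(n)}|^\alpha dy$. Since $\psi\in L^1$, we have $H_n\to H$ in $L^1(dy\otimes\mathbb P)$. The function $\min(j,|u|^\alpha)$ is Lipschitz, so (17) gives

$$\sigma_n^\alpha\ge|K|\,\mathbb E\min\Big(j,\Big|\int\psi\,dW\Big|^\alpha\Big)-o_P(1).$$

Let $j\to\infty$. □

PROOF OF THEOREM 2. Use (18) with $k=0$. By (12) and Lemma 2, we may replace $H_n^{(n)}$ by $H^{(n)}$. There are finitely many regions on which $(g,h)$ is constant and nonzero. On each of them, $\int_V\rho(H)\,dm$ is a fixed integrable functional of $\omega$. Hence (17) gives $\iint\rho(H^{(n)})\to L_\chi(g,h)$ in $L^1$. The integral over $\mathcal S_1$ is negligible by Lemma 2. This proves (a), the first assertion of (b) and the first assertion of (c).

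For the rest of (b), let $\alpha=1$ and assume, without loss of generality, that $g\ge0$ and $\int g=1$. The only remaining term in the exponent is $\mathsf p(g_n)$, where $g_n=n^{-d}g(\cdot/n)$ and

$$\mathsf p(q)=\int_{\mathcal S_1}\Big|\int q(t)f_t\,N(dt)\Big|\,d\nu .$$

We treat it by the usual subadditivity argument. The map $\mathsf p$ is a random seminorm with $\mathbb E\mathsf p(q)\le C\|q\|_1$. Stationarity of $X^C$ gives $\mathsf p(q(\cdot-x))=\mathsf p(q)\circ\tau_x$. Let $\kappa$ be the infimum of $\mathbb E\mathsf p(q)$ over probability densities $q$. For any such $q$ we have $\|g_n-g_n*q\|_1\to0$, while by (17)

$$\mathsf p(g_n*q)\le\int g(y)\,\mathsf p(q)\circ\tau_{ny}\,dy\to\mathbb E\mathsf p(q)\quad\text{in }L^1 .$$

Thus $\mathbb E(\mathsf p(g_n)-\kappa)^+\to0$. As $\mathbb E\mathsf p(g_n)\ge\kappa$, it follows that $\mathsf p(g_n)\to\kappa$ in $L^1$.

For necessity in (c), note that $S_n(1_K)$ is tight only if its conditional scale is. That scale is monotone in $\psi\ge0$. Apply Lemma 3 to $\psi1_{\{|u|\le j\}}$ and let $j\to\infty$.

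In (d), $\rho$ is not homogeneous, and the conditional exponent in (18) becomes

$$\int\rho(H_n^{(n)})\,dy-\frac{2i\beta}\pi\log(n^d)\int H_n^{(n)}dy .$$

The last integral equals $n^{-d}(\int\psi)\int g(t/n)N(dt)+O_P(n^{-d/2})$, which accounts for $b_n$. By (17), it now suffices to show that $\rho(H_n)\to\rho(H)$ in $L^1(dy\otimes\mathbb P)$. We already have $H_n\to H$ in that space.

The function $\varphi(u)=u\log(e+1/u)$ is increasing and subadditive, and $|\rho(u)|\le C\{\varphi(|u|)+|u|\log^+|u|\}$. Let $A$ be a region outside which $g$ and $h$ vanish. For a large enough $C$, put $z_u=C(1+|G_u|)|\psi(u)|$ and $Y=\int z\,dN$. Then

$$|\rho(H_n(y))|\le C\int1_A(y+u/n)\,\Xi(du),\qquad \Xi(du)=\{\varphi(z_u)+z_u\log^+Y\}N(du).$$

We have $\mathbb E\int\varphi(z)\,dN<\infty$ by the assumption on $\psi$. Jensen's inequality, applied with the weights $|\psi(u)|/\bar\chi$, gives $\mathbb EY\log^+Y<\infty$. So $\mathbb E\Xi(\mathbb R^d)<\infty$, the dominating functions converge in $L^1(dy\otimes\mathbb P)$, and the generalized dominated convergence theorem applies.

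Finally, for a Poisson design, Mecke's formula gives $\mathbb E\bar\chi\log^+\bar\chi=r\int|\psi(u)|\,\mathbb E\log^+(|\psi(u)|+\bar\chi)\,du<\infty$. □

PROOF OF THEOREM 3. Part (a) follows from the first paragraph of the preceding proof, with $W=\tilde N$.

(b) Put $F_n=T_nk_n$ and $\Gamma(a,z)=\rho(a+z)-\rho(a)$. Tightness of $I_n(k_n)$ means that $\|F_n\|$ and $\|a_n\|$ are bounded. By (12) and Lemma 2, the conditional exponent in (18) is

$$\Lambda_n(k_n)+\iint\Gamma(F_n,H^{(n)})+o_P(1).$$

We must show that $\iint\Gamma(F_n,H^{(n)})$ differs from its mean by a term tending to zero in $L^1$.

By (12), this difference depends continuously on $H\in L^\alpha(m\otimes dy\otimes\mathbb P)$, uniformly in $n$. We may therefore take $H=\sum_jz_j1_{V_j\times A_j\times\Omega_j}$, a finite sum over disjoint rectangles of finite measure. The difference is then a finite sum of terms

$$\int c_n(y)\,Y\circ\tau_{ny}\,dy,\qquad c_n=1_{A_j}\int_{V_j}\Gamma(F_n,z_j)\,dm,\qquad Y=1_{\Omega_j}-\mathbb P(\Omega_j).$$

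Since $|\Gamma(a,z_j)|\le C(1+|a|^{\alpha-1})$ and $\alpha/(\alpha-1)>2$, the integrands defining $c_n$ are bounded in $L^2(V_j\times A_j)$. If $F_n$ converges in measure, then $c_n$ converges in $L^1$, and (17) applies. If $N$ is weakly mixing, the second moment of the term is at most

$$\|c_n\|_2^2\Big(\int_{A_j}\int_{A_j}\big|\mathbb E[Y\cdot Y\circ\tau_{n(y-y')}]\big|^2dy\,dy'\Big)^{1/2}\to0 .$$

(c) Take $g=1_K$ and $h=0$. The maps $\psi\mapsto H_n^{(n)}$ are linear from $L^\alpha$ to the space of $L^\alpha$-valued random elements, with the topology of convergence in probability. They are continuous by Minkowski's inequality. By assumption they are pointwise bounded. The Banach–Steinhaus theorem ([16], Theorem 2.6) makes them equicontinuous. So there is a $C$ such that $\mathbb P(\sigma_n>C\|\psi\|)\le1/2$ for all $n$ and $\psi$. Lemma 3 now gives

$$|K|\,\mathbb E\Big|\int\psi\,d\tilde N\Big|^\alpha\le C^\alpha\|\psi\|^\alpha$$

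for all $\psi\in L^1\cap L^\alpha$. □

LEMMA 4. *Let $U$ be an element of the space in the proof of Theorem* 1(b), *or a difference of two such elements. If $U1_A=0$ a.e. off $A$ for every box $A$, then $U$ is a multiple of the identity.*

PROOF. For a box $B$ and a vector $z$, the function $1_{B-z}-1_B$ is a combination of indicators of boxes disjoint from $B\cap(B-z)$. Hence, for almost every $y$ in this intersection,

$$U1_B(y+z)=U1_{B-z}(y)=U1_B(y).$$

It follows that $U1_B=c_B1_B$. Comparing nested boxes shows that $c_B$ does not depend on $B$. Condition (R) extends the identity to $\mathcal G$. □

PROOF OF THEOREM 4. Part (a) combines Theorems 1(a) and 3(a). Each of the conditions in (b) and (c) implies (R), which we assume from now on.

Suppose that $T_n\to T$ along a subsequence. Theorem 3(b) with $k_n=rg$ gives, along that subsequence,

$$
(20)\qquad \mathbb E\exp\{iS_n(g)-Q_n(h)\}=\exp\{-\Lambda_n(rg)-\Delta_T(g,h)\}+o(1).
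$$

We could replace $T_ng$ by $Tg$ here because the integrand in (9) vanishes outside a region and is bounded by $C(1+|T_ng|^{\alpha-1})$, hence uniformly integrable. Together with Theorem 1(c), this proves sufficiency in (b).

For the converses we use the function

$$\Upsilon(a,\sigma)=\mathbb E|a+\sigma G|^\alpha-\mathbb E|\sigma G|^\alpha=c_\alpha\int(1-\cos a\lambda)\,e^{-\sigma^2\lambda^2/2}|\lambda|^{-1-\alpha}d\lambda ,$$

where $c_\alpha>0$. It equals $|a|^\alpha$ at $\sigma=0$ and decreases to zero as $\sigma\to\infty$.

*Necessity in* (b). The exponents in (20) are bounded, so the limiting transform does not vanish. Let $e^{-\ell(g,h)}$ be its modulus. For every $T\in\mathcal T$ and every box $B$, (20) gives

$$\ell(g,\gamma1_B)-\ell(g,0)-\ell(0,\gamma1_B)=\int_B\mathbb E\big[\Upsilon(rTg+g\xi,\sqrt{2\gamma\eta})-|rTg+g\xi|^\alpha\big]dy .$$

Letting $\gamma\to\infty$, we see that

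$$
(21)\qquad \int_B\mathbb E\big[|rTg+g\xi|^\alpha1_{\{\eta>0\}}\big]dy\quad\text{is the same for all }T\in\mathcal T .
$$

Note that $\mathbb P(\eta>0)>0$, since $\psi\ne0$.

Let $T,T'\in\mathcal T$. By (21), $|Tg|=|T'g|$ a.e. on $\{g=0\}$ whenever $g$ is a combination of indicators of boxes. Apply this to $g=1_A\pm1_{A-z}$ and subtract the squares. For almost every $y$ with $y\notin A$ and $y+z\notin A$, we obtain

$$T1_A(y)\,T1_A(y+z)=T'1_A(y)\,T'1_A(y+z).$$

By Fubini's theorem, $(\int_BT1_A)^2$ is constant on $\mathcal T$ for each box $B$ disjoint from $A$. Since $\mathcal T$ is connected, $\int_BT1_A$ is itself constant on $\mathcal T$. Lemma 4 now shows that $T-T'$ is a multiple of the identity.

Thus $\mathcal T\subset\{T_0+c\,\mathrm{Id}:c\in\mathbb R\}$ for some $T_0$. With $g=1_B$, the expression in (21) is strictly convex in $c$, so at most two values of $c$ occur. By connectedness, $\mathcal T$ is a single point, which is (L). Formula (20) with $h=0$ then shows that $e^{-\Lambda_n(rg)}$ converges for every $g$. Since $I_n$ is tight, its finite-dimensional distributions converge.

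*Proof that* (ii) *implies* (i). By (15) and (R), $\|T_a1_B-\Phi1_B\|\to0$ as $a\to\infty$ through real values. Scaling and translation give the same for every cube, and (R) extends it to all of $\mathcal G$. So $\Lambda_n(rg)\to\int\rho(r\Phi g)$, and (20) gives the exponent $L_{r\Phi+\xi}$.

*Proof that* (i) *implies* (ii). If $\{\psi\ne0\}$ has finite measure, then $\psi\in L^1$ and (ii) holds. Otherwise $\eta>0$ almost surely. Indeed, (8) gives $\mathbb P(N(A)=0)\le C|A|^{1-\alpha}$, and $\{\psi\ne0\}$ contains regions $A$ of arbitrarily large measure.

Let $B$ be a box, and take any subsequence along which $T_n\to T$. Compare the moduli in (11) and (20) with $\theta=1$:

$$r^\alpha\lim_n\int_{B^c}|T_n1_B|^\alpha dy+\int_B\mathbb E\Upsilon(rT1_B+\xi,\sqrt{2\gamma\eta})\,dy=|B|\,\mathbb E\Upsilon(r\Phi+\xi,\sqrt{2\gamma\eta}).$$

Letting $\gamma\to\infty$ shows that $\int_{B^c}|T_n1_B|^\alpha dy\to0$. By compactness, this holds along the whole sequence.

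By Lemma 4, each $T\in\mathcal T$ has the form $c\,\mathrm{Id}$. Setting $\gamma=0$ gives $\mathbb E|rc+\xi|^\alpha=\mathbb E|r\Phi+\xi|^\alpha$. Strict convexity and connectedness again leave a single value of $c$. Hence $\|T_n1_B-c1_B\|\to0$, which is (ii). □

PROOF OF COROLLARY 1. We may take $\mu=0$. Both $\bar Z_n$ and $\hat\mu_n$ are $O_P(1)$, since $\mathbb E|X(0)|<\infty$. By (8), $\tilde N(nK)=O_P(n^{d/p})=o_P(n^{d/\alpha})$. Therefore

$$n^{-d/\alpha}N(nK)(\hat\mu_n-\bar Z_n)=D_n(1_K)+o_P(1),\qquad n^{-2d/\alpha}N(nK)\hat\sigma_n^2=Q_n(1_K)+o_P(1).$$

The limit $Q$ is a strictly positive $\alpha/2$-stable variable, because $X^D\ne0$. Both assertions now follow from Theorem 3(a). □

PROOF OF COROLLARY 2. The bound on $\Psi$ makes the stochastic integral continuous from $L^\alpha$ to $L^1(\mathbb P)$. So (18) holds with $\rho+\varepsilon_n$ in place of $\rho$, where

$$\varepsilon_n(u)=n^d\Psi(n^{-d/\alpha}u)-\rho(u).$$

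We have $|\varepsilon_n(u)|\le C|u|^\alpha$ for all $u$. For each $\epsilon>0$ there is a $\delta>0$ such that $|\varepsilon_n(u)|\le\epsilon|u|^\alpha$ when $|u|\le\delta n^{d/\alpha}$.

Hölder's inequality gives $\|T_nk\|_\infty\le Cn^{d-d/\alpha}=o(n^{d/\alpha})$. The exponent of $I_n(k)$ thus changes by $o(\|T_nk\|^\alpha)$, and its tightness is still equivalent to boundedness of $\|T_nk\|$.

When this norm is bounded, $\mathbb E\int|\varepsilon_n(T_nk+H_n^{(n)})|\,dy\to0$, because $|H_n|^\alpha$ is uniformly integrable by Lemma 2. The transform (18) then changes by $o(1)$. In particular, taking $k=0$ shows that $D_n$ is tight. Every tightness or convergence statement in Theorem 4 is therefore equivalent to its stable counterpart. □
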